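\documentclass{amsart}
\usepackage{amssymb}\usepackage{amsmath}\usepackage{a4}
\def\dvol{\operatorname{dvol}}
\def\Tr{\operatorname{Tr}}
\def\BB{{\mathcal{B}}}
\def\RR{{\mathcal{R}}}
\def\eps{\varepsilon}
\def\sfa{{\mathsf a}}\def\sfb{{\mathsf b}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\makeatletter
\renewcommand{\theequation}{\thesection.\alph{equation}}
\@addtoreset{equation}{section}
\makeatother
\allowdisplaybreaks

\begin{document}
\title[Heat trace asymptotics]
{Heat trace asymptotics with singular weight functions via a reflection coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the formulas of van den Berg, Gilkey, and Kirsten for the first three
boundary terms in the heat trace of an operator of Laplace type with mixed boundary conditions and a
singular weight. All the coefficients come from the reflection coefficient of one ordinary
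differential equation. We also prove that the full asymptotic series exists.
\end{abstract}
\maketitle

\section{Introduction}\label{sect-1}
The small time expansion of the heat trace relates the spectrum of an operator of Laplace type to
the geometry of a manifold and of its boundary \cite{G95}. A weight inserted in the trace reveals how
the heat kernel varies with the distance $r$ to the boundary. For smooth weights and mixed boundary
conditions, the leading coefficients are given by Branson and Gilkey \cite{BG90}. Weights which behave
like $r^{-\alpha}$ were studied by van den Berg, Gilkey, Kirsten, and Seeley \cite{BGKS09} for
Dirichlet boundary conditions, and then by van den Berg, Gilkey, and Kirsten \cite{BGK10} for mixed
boundary conditions. This note derives the main theorem of \cite{BGK10} by a direct calculation which
can be done by hand. None of the earlier boundary formulas is used.

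\subsection{Operators of Laplace type}\label{sect-1.1}
Throughout, $(M,g)$ is a compact $m$-dimensional Riemannian manifold with smooth boundary and $V$ is
a smooth vector bundle over $M$. We write an operator of Laplace type on $V$ in Bochner form
$$D\phi=-(g^{\mu\nu}\phi_{;\mu\nu}+E\phi)\,,$$
where `;' refers to a connection $\nabla$ on $V$ and $E$ is an endomorphism. We do not assume that $D$
is self-adjoint. Repeated indices are summed. The indices $a,b,c$ are tangential, and the index $m$
refers to the inward unit normal $\partial_r$.

The curvature tensor has $R_{1221}=+1$ on the unit sphere, $\tau$ is the scalar curvature, and
$\rho_{mm}=R_{amma}$. The second fundamental form is $L_{ab}=-\frac12\partial_rg_{ab}$. We abbreviate
$h:=L_{aa}$ and $|L|^2:=L_{ab}L_{ab}$.

\subsection{Boundary conditions}\label{sect-1.2}
Take an endomorphism $\chi$ of $V|_{\partial M}$ with $\chi^2=1$, extended to a collar so that
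$\nabla_{\partial_r}\chi=0$. Put $\Pi_\pm:=\frac12(1\pm\chi)$, and let $\chi_{;a}$ be the tangential
covariant derivative. Given an endomorphism $S=\Pi_+S\Pi_+$ of $V|_{\partial M}$, the
{\it mixed boundary operator} is
$$\BB\phi:=\left\{\Pi_-\phi\oplus\Pi_+(\nabla_{\partial_r}+S)\Pi_+\phi\right\}|_{\partial M}\,.$$
We call a matrix {\it off-diagonal} if it anticommutes with $\chi$. Such a matrix has trace zero.

\subsection{The heat kernel}\label{sect-1.3}
Let $p(x,x';t)$ be the kernel of $e^{-tD_\BB}$, where $D_\BB$ is $D$ with the condition $\BB\phi=0$.
Extend $g$, $V$, and $D$ to a closed manifold containing $M$, and let $\tilde p$ be the heat kernel
there. We rely on two classical facts.
\begin{enumerate}
\item[(H1)] There are smooth kernels $u_n(x,x')$, supported where the distance $d(x,x')$ is below the
injectivity radius, with the following property. Given $N$, if $n_0$ is large, then
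$$\tilde p(x,x';t)-(4\pi t)^{-m/2}e^{-d(x,x')^2/4t}\sum_{n\le n_0}t^nu_n(x,x')$$
and its derivatives of order at most $N$ are uniformly $O(t^N)$ \cite[Theorem 2.30]{BGV92}. The
interior invariants are $a_n(x,D):=\Tr u_n(x,x)$.
\item[(H2)] The kernel $p$ is smooth for $t>0$ and satisfies $(\partial_t+D)p=0$ and $\BB p=0$ in $x$.
For $x'$ in the interior of $M$, the difference $(p-\tilde p)(\cdot,x';\cdot)$ is smooth on
$M\times[0,\infty)$ and vanishes at $t=0$. This is the standard solvability of the parabolic boundary
value problem; see \cite{Gr71,G95}.
\end{enumerate}

\subsection{The asymptotic series}\label{sect-1.4}
Fix $\alpha<1$. The weight $F$ is a smooth function on the interior of $M$ for which $r^\alpha F$ is
smooth up to the boundary. Thus $F$ is integrable, and
$$F(y,r)\sim\sum_{i\ge0}r^{i-\alpha}F_i(y)\quad\text{as}\quad r\downarrow0\,.$$
We study $\Tr_{L^2}(Fe^{-tD_\BB})=\int_MF(x)\Tr p(x,x;t)\dvol_M$. The next two results are
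Theorems 1.4 and 1.6 of \cite{BGK10}.

\begin{theorem}\label{thm-1.1}
There are local invariants $a_{\ell,\alpha,i}^{bd}(y,D,\BB)$, analytic in $\alpha<1$, such that
as $t\downarrow0$
\begin{align*}
\Tr_{L^2}(Fe^{-tD_\BB})\sim{}&(4\pi t)^{-m/2}\sum_{n=0}^\infty t^n\int_MF\,a_n(x,D)\dvol_M\\
&+(4\pi)^{-m/2}t^{-(m-1)/2}\sum_{\ell=0}^\infty t^{(\ell-\alpha)/2}
\int_{\partial M}a_{\ell,\alpha}^{bd}\dvol_{\partial M}\,,
\end{align*}
where $a_{\ell,\alpha}^{bd}=a_{\ell,\alpha}^{bd}(y,F,D,\BB):=\sum_{i=0}^\ell F_i\,a_{\ell,\alpha,i}^{bd}$.
\end{theorem}

\begin{theorem}\label{thm-1.2}
Set $\kappa_\alpha:=\frac12\Gamma(\frac{1-\alpha}2)$. Then:
\begin{enumerate}
\item $a_{0,\alpha}^{bd}=\kappa_\alpha\Tr\{F_0\chi\}$.
\smallbreak\item $a_{1,\alpha}^{bd}=\kappa_{\alpha-1}\Tr\{F_1\chi
+F_0L_{aa}[\frac{\alpha^2-\alpha-4}{2(\alpha-1)(3-\alpha)}\Pi_++\frac{\alpha-4}{2(\alpha-3)}\Pi_-]
+\frac4{1-\alpha}F_0S\}$.
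\smallbreak\item $a_{2,\alpha}^{bd}=\kappa_{\alpha-2}\Tr\{F_2\chi
+F_1L_{aa}[\frac{\alpha^2-3\alpha-2}{2(\alpha-2)(4-\alpha)}\Pi_++\frac{\alpha-5}{2(\alpha-4)}\Pi_-]
+\frac4{2-\alpha}F_1S$
\smallbreak\quad
$+F_0L_{aa}L_{bb}[\frac{\alpha^4-6\alpha^3-\alpha^2-2\alpha+104}{8(\alpha-6)(\alpha-4)(\alpha-2)(\alpha-1)}\Pi_+
-\frac{\alpha-7}{8(\alpha-6)}\Pi_-]$
\smallbreak\quad
$+F_0L_{ab}L_{ab}[-\frac{\alpha^3-10\alpha^2+21\alpha+4}{4(\alpha-6)(\alpha-4)(\alpha-1)}\Pi_+
+\frac{\alpha-5}{4(\alpha-6)}\Pi_-]$
\smallbreak\quad
$+F_0[\frac{2(\alpha^2-\alpha-8)}{(\alpha-1)(\alpha-2)(\alpha-4)}L_{aa}S+\frac8{(2-\alpha)(1-\alpha)}S^2
-\frac1{(\alpha-1)(\alpha-4)}\chi_{;a}\chi_{;a}]$
\smallbreak\quad
$+F_0[\frac1{3(1-\alpha)}(\tau+6E)-\frac16\rho_{mm}]\chi\}$.
\end{enumerate}
\end{theorem}

\subsection{The method and earlier work}\label{sect-1.5}
The proof of Theorem \ref{thm-1.2} in \cite{BGK10} starts from the Dirichlet formulas of
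\cite{BGKS09}. It then combines invariance theory, functorial identities, intertwining arguments on the
interval and on the disk, and a long computation of resolvent symbols. Here the volume density is
conjugated away, and symmetry then leaves a single equation $-\psi''+W(r)\psi=0$ whose matrix
coefficients all commute. On the diagonal, the boundary part of its Green's function is, under the
trace, a reflection coefficient times the square of the decaying solution. Each factor takes a few
lines to expand.

The ingredients are classical. The recursion in Section \ref{sect-2} is a form of the constructions of
Greiner \cite{Gr71} and Seeley \cite{Se69}. Expansions into a direct and a reflected kernel were
computed in position space by McAvity and Osborn \cite{MO91} and by Avramidi \cite{Av93}, who obtains
the coefficients for smooth weights as moments of a boundary profile. The first order Dirichlet profile
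of a planar domain is integrated against $r^{-\alpha}$ in \cite[Section 2]{BGKS09}. The Liouville--Green
(WKB) approximation \cite{Ol74} has been used to find heat coefficients when the variables separate;
see, for example, Fucci and Kirsten \cite{FK11}. What we add is the reduction of the general mixed
problem to one such calculation.

Section \ref{sect-2} constructs the boundary layer and proves Theorem \ref{thm-1.1}. Section
\ref{sect-3} derives and solves the ordinary differential equation. Section \ref{sect-4} integrates the
solution against the weight and proves Theorem \ref{thm-1.2}.

\section{The boundary layer}\label{sect-2}
\subsection{A normal form}
Fix $y_0\in\partial M$. Let $y$ be geodesic normal coordinates on $\partial M$ centered at $y_0$, and
put $x=(y,r)$. Choose a basis of eigenvectors of $\chi(y_0)$. Transport it along the radial geodesics of
$\partial M$ with the connection $\Pi_+\nabla\Pi_++\Pi_-\nabla\Pi_-$, and then along the normal
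geodesics with $\nabla$. In this frame $\chi$ is constant, and the connection form $\omega$ of $\nabla$
has $\omega_m=0$. These choices can be made smoothly in $y_0$, locally, so all the estimates below are
uniform in $y_0$.

\begin{lemma}\label{lem-2.1}
Let $v:=(\det g_{\mu\nu})^{1/4}$, $H:=vDv^{-1}$, and $\sigma:=S+\frac12h\Pi_+$.
\begin{enumerate}
\item $H=-\partial_r^2-(\partial_a+\omega_a)g^{ab}(\partial_b+\omega_b)+U$, where
$U:=v^{-1}\partial_\mu(g^{\mu\nu}\partial_\nu v)-E$.
\item $v\BB(v^{-1}u)=\{\Pi_-u\oplus(\Pi_+\partial_r+\sigma)u\}|_{r=0}$.
\item $g^{ab}(0,r)=\delta_{ab}+2rL_{ab}+r^2(3L_{ac}L_{cb}+R_{ammb})+O(r^3)$.
\item $U(0)=\frac1{12}h^2-\frac13|L|^2-\frac16\rho_{mm}-\frac16\tau-E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (1) and (2) follow from $D=-v^{-2}\nabla_\mu v^2g^{\mu\nu}\nabla_\nu-E$ and from
$\partial_r\log v=-\frac12h$ at $r=0$. The Jacobi equation gives
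$$g_{ab}(0,r)=\delta_{ab}-2rL_{ab}+r^2(L_{ac}L_{cb}-R_{ammb})+O(r^3)\,.$$
This yields Assertion (3) and also $\partial_r^2v(0)=\frac14h^2-\frac12(|L|^2+\rho_{mm})$. In normal
coordinates, $\partial_av(0)=0$ and $\partial_a\partial_av(0)=-\frac16\tau_{\partial M}$. Assertion (4)
now follows from the Gauss equation $\tau_{\partial M}=\tau-2\rho_{mm}+h^2-|L|^2$.
\end{proof}

\subsection{The formal solution}
Put $x'=(0,r')$ with $r'>0$. Then
$$q(x,r';t):=v(x)\tilde p(x,x';t)v(x')$$
is a fundamental solution of $\partial_t+H$ with respect to $dx$. Replace $x$ by $\eps x$ in $\eps^2H$
and in $\eps\sigma$, and take Taylor series in $\eps$. This gives formal series
$H^\eps=\sum\eps^jH_j$ and $\sigma^\eps=\eps\sigma(0)+\eps^2\sigma_1+\dots$ with polynomial
coefficients, where $H_0=-\partial_\mu\partial_\mu$. The {\it degree} of a function will mean its degree
of homogeneity in $(x,r',\sqrt t)$. We use the transform
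$$\hat u:=\int_0^\infty\int_{\mathbb{R}^{m-1}}e^{-\lambda t-\sqrt{-1}\,y\cdot\xi}\,u\,dy\,dt\,,
\qquad k:=\sqrt{|\xi|^2+\lambda}\,,$$
under which $\partial_t+H_0$ becomes $k^2-\partial_r^2$.

A function is of {\it direct type} if, on each side of $r=r'$, it is $e^{-k|r-r'|}$ times a matrix
polynomial in $(\xi,r,r',k,k^{-1})$. It is of {\it reflected type} if it is $e^{-k(r+r')}$ times such a
polynomial. Multiplication by $y_a$ and by $t$ transform into $\sqrt{-1}\,\partial_{\xi_a}$ and
$-\partial_\lambda$, and these operators preserve both types.

\begin{lemma}\label{lem-2.2}
\ \begin{enumerate}
\item There are unique series $q^\eps=\sum\eps^jq_j$ and $w^\eps=\sum\eps^jw_j$, with $\hat q_j$ of
direct type and $\hat w_j$ of reflected type, such that
\begin{equation}\label{eqn-2.a}
\begin{gathered}
(\lambda+\hat H^\eps)\hat q^\eps=\delta(r-r')\ \text{ for }r\in\mathbb{R},\qquad
(\lambda+\hat H^\eps)\hat w^\eps=0\ \text{ for }r\ge0,\\
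\Pi_-(q^\eps+w^\eps)=0\ \text{ and }\ (\Pi_+\partial_r+\sigma^\eps)(q^\eps+w^\eps)=0\ \text{ at }r=0\,.
\end{gathered}
\end{equation}
The functions $q_j$ and $w_j$ have degree $j-m$.
\item For $r=0$ and $(y,r')$ near $0$, the derivatives of order $i$ in $(x,t)$ of $q-\sum_{j<J}q_j$ are
$O(t^{(J-m)/2-i})$.
\item At $t=1$, $w_j$ is a Schwartz function of $(y,r,r')$ on the region $r,r'\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d(x,x')^2=c(x-x',x-x')$, where the quadratic form $c$ depends smoothly on $(x,x')$ and is
Euclidean at $(0,0)$. Put $X:=(x-x')/\sqrt t$. By (H1), up to an error of arbitrarily high order in $t$,
we have $q=t^{-m/2}\Psi(x,r',\sqrt t,X)$, where
$$\Psi(x,r',s,X):=(4\pi)^{-m/2}e^{-c(X,X)/4}\sum_{n\le n_0}s^{2n}v(x)u_n(x,x')v(x')\,.$$
This is a smooth function of $(x,r',s)$ with values in the Schwartz functions of $X$. Define $q_j$ by
replacing $\Psi$ with the terms of order $j$ in its Taylor series in $(x,r',s)$. When $r=0$ we have
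$|y|+r'\le2\sqrt t\,|X|$, so Taylor's theorem gives Assertion (2). It also shows that
$\eps^mq(\eps x,\eps r';\eps^2t)\sim\sum\eps^jq_j$ in $L^1_{\rm loc}$ of $(x,t)$, up to $t=0$. Comparing
powers of $\eps$ gives $(\partial_t+H^\eps)q^\eps=\delta(x-x')\delta(t)$.

As $\Psi$ is even in $s$ and in $X$, each $q_j$ is a combination of $x$-derivatives of
$q_0=(4\pi t)^{-m/2}e^{-|X|^2/4}$ with coefficients polynomial in $(x,r',t)$. We have
$\hat q_0=e^{-k|r-r'|}/2k$. Moreover $\hat q_j$ has no mass at $r=r'$, since $\int|q_j|dx$ stays bounded
as $t\downarrow0$. Hence $\hat q_j$ is of direct type. It is unique because $k^2-\partial_r^2$ has no
nonzero solution on $\mathbb{R}$ which decays at both ends.

At order $\eps^j$, Equation (\ref{eqn-2.a}) prescribes $(k^2-\partial_r^2)\hat w_j$ and the values of
$\Pi_-\hat w_j$ and $\Pi_+\partial_r\hat w_j$ at $r=0$ in terms of functions already known. On the
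polynomial factor, $k^2-\partial_r^2$ acts as $(2k-\partial_r)\partial_r$. This map is onto, and its
kernel consists of the matrices $C$ independent of $r$. The boundary values of $Ce^{-kr}$ are $\Pi_-C$
and $-k\Pi_+C$, so the boundary conditions determine $C$. Thus $\hat w_j$ exists and is unique, and
uniqueness gives its homogeneity.

Finally, for $s>0$ and $l\in\mathbb{Z}$, the function $k^{-l}e^{-ks}$ is the transform of
$(4\pi t)^{-(m-1)/2}e^{-|y|^2/4t}e_l(s,t)$, where
\begin{equation}\label{eqn-2.b}
e_1:=(\pi t)^{-1/2}e^{-s^2/4t},\qquad e_{l-1}=-\partial_se_l,\qquad e_{l+1}=\int_s^\infty e_l\,ds\,.
\end{equation}
So $w_j$ is a combination of $y$-derivatives of these functions at $s=r+r'$, with coefficients
polynomial in $(r,r')$. Assertion (3) follows.
\end{proof}

\subsection{The remainder}
The maximum principle shows that the formal solution approximates the true one.

\begin{lemma}\label{lem-2.3}
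Let $u$ be a smooth section over $M\times[0,1]$ with $u(\cdot;0)=0$, and let $N\ge1$. Suppose that
$(\partial_t+D)u$, and the derivatives of $\BB u$ of order at most $2$ in $(y,t)$, are bounded by $t^N$.
Then $|u|\le Ct^N$, where $C$ does not depend on $u$.
\end{lemma}

\begin{proof}
Write $\BB u=b_-\oplus b_+$ and subtract from $u$ a cut-off of $b_-+rb_+$. We may then assume that
$\BB u=0$ and that $|(\partial_t+D)u|\le\mu:=CT^N$ on $M\times[0,T]$.

Choose a Hermitian metric for which the ranges of $\Pi_\pm$ are orthogonal on $\partial M$. The
connection $\nabla$ differs from a unitary one by a bounded term. On the boundary,
$\langle\nabla_{\partial_r}u,u\rangle=-\langle Su,u\rangle$, so $\partial_r|u|^2\ge-C|u|^2$. After
multiplying the metric by a function equal to $e^{(C+1)r}$ near $\partial M$, we have
$\partial_r|u|^2\ge|u|^2$ on $\partial M$. In the interior, with $\Delta$ the nonnegative scalar
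Laplacian,
$$(\partial_t+\Delta)|u|^2\le2\mu|u|+C|u||\nabla u|+C|u|^2-2|\nabla u|^2\le\mu^2+C_1|u|^2\,.$$
Consider $e^{-C_1t}|u|^2-2\mu^2t$ on $M\times[0,T]$. It has no positive maximum on $\partial M$, since
its inward derivative would be positive there. It has none in the interior, since $\partial_t+\Delta$
applied to it is negative. Hence $|u|^2\le2e^{C_1}\mu^2$.
\end{proof}

Define the {\it boundary profiles} by $\Phi_j(y_0,r):=\Tr w_j((0,r),r;1)$.

\begin{lemma}\label{lem-2.4}
There is $r_0>0$ such that, for every $J$ and uniformly for $x=(y_0,r)$ with $0<r\le r_0$,
$$\Tr(p-\tilde p)(x,x;t)\dvol_M=\Big\{\sum_{j<J}t^{(j-m)/2}\Phi_j(y_0,r/\sqrt t)+O(t^{(J-m)/2})\Big\}
dr\dvol_{\partial M}\,.$$
For $r\ge r_0$, the left side is uniformly $O(t^\infty)$.
\end{lemma}

\begin{proof}
Let $\eta$ be a cut-off function supported in the chart and equal to $1$ for $|x|\le2r_0$. For
$0<r'\le r_0$, set
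$$u:=(p-\tilde p)(x,x';t)-\eta(x)v(x)^{-1}v(x')^{-1}\sum_{j<J}w_j(x,r';t)\,.$$
By (H2) and Lemma \ref{lem-2.2}, $u$ is smooth up to $t=0$ and vanishes there. For $|x|\ge2r_0$, both
$\tilde p$ and the $w_j$ are $O(t^\infty)$ with all derivatives. For $|x|\le2r_0$, expand the
coefficients of $H$ and $\sigma$ by Taylor's theorem. Equation (\ref{eqn-2.a}) cancels the terms of degree
less than $J-m-2$ in $(\partial_t+H)\sum_{j<J}w_j$, and likewise the low degree terms in the boundary
conditions. By Lemma \ref{lem-2.2} (2) and (3), $(\partial_t+D)u$ and the derivatives of $\BB u$ of order
at most $2$ are therefore $O(t^{(J-m)/2-3})$, uniformly in $r'$. For large $J$, Lemma \ref{lem-2.3}
gives the same bound for $u$.

Since $J$ is arbitrary and $w_j=O(t^{(j-m)/2})$, we in fact have $u=O(t^{(J-m)/2})$ for every $J$. Now
set $x=x'$ and use $\dvol_M=v(0,r)^2dr\dvol_{\partial M}$. If $x'$ is at distance at least $r_0$ from
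$\partial M$, apply Lemma \ref{lem-2.3} to $p-\tilde p$ itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1.1}]
Since $F$ is integrable, we may integrate the uniform expansions of (H1) and of Lemma \ref{lem-2.4}
against $F$. The first gives the interior series. In the second, insert the expansion of $F$ and
substitute $r\to r\sqrt t$. The profiles decay rapidly, so we obtain the boundary series with
\begin{equation}\label{eqn-2.c}
a_{\ell,\alpha,i}^{bd}=I_{\ell-i}(\alpha-i),\qquad
I_j(\alpha):=(4\pi)^{m/2}\int_0^\infty r^{-\alpha}\Phi_j(y_0,r)\,dr\,.
\end{equation}
These integrals are analytic for $\alpha<1$. By Equation (\ref{eqn-2.a}), $\Phi_j$ is a polynomial in
finitely many jets of $D$ and $\BB$ at $y_0$. By Lemma \ref{lem-2.4}, it does not depend on the choice
of coordinates and frame.
\end{proof}

\section{An ordinary differential equation}\label{sect-3}
From now on all tensors, as well as $\sigma$ and $U$, are evaluated at $y_0$, and series in $\eps$ are
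taken modulo $\eps^3$.

\subsection{Removing the tangential variables}
Put $\theta_a:=\omega_a(0)$. By the choice of frame, $\theta_a$ is off-diagonal. Hence
$\chi_{;a}=[\theta_a,\chi]=2\theta_a\chi$ and $\theta_a\theta_a=-\frac14\chi_{;a}\chi_{;a}$. Define the
scalars
$$A:=2L_{ab}\xi_a\xi_b,\qquad B:=(3L_{ac}L_{cb}+R_{ammb})\xi_a\xi_b\,,$$
and the matrices
\begin{gather*}
\Theta:=-2\sqrt{-1}\,\theta_a\xi_a,\qquad Z:=U-\theta_a\theta_a,\qquad
K:=(k^2+\eps\Theta+\eps^2Z)^{1/2},\\
W(r):=K^2+\eps Ar+\eps^2Br^2\,.
\end{gather*}

\begin{lemma}\label{lem-3.1}
To compute $\Phi_0$, $\Phi_1$, and $\Phi_2$, one may replace $\lambda+\hat H^\eps$ by $-\partial_r^2+W$
and $\sigma^\eps$ by $\eps\sigma$ in Equation {\rm(\ref{eqn-2.a})}.
\end{lemma}

\begin{proof}
The quadratic Taylor terms of $g^{ab}$ which involve $y$ have the form $Q_{ab}(y)+ry_cG_{abc}$, and
$Q_{ab}(y)y_b=0$ by the Gauss lemma. The linear Taylor terms of $\omega_a$ have the form
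$\Omega_{ab}y_b+\theta_{ab}y_b+r\omega_a'$. Here $\theta_{ab}$ is off-diagonal, and
$\Omega_{ab}=-\Omega_{ba}$ because the frame is radially parallel. By Lemma \ref{lem-2.1},
$$H_1=-2rL_{ab}\partial_a\partial_b-2\theta_a\partial_a,\qquad
H_2=-r^2(3L_{ac}L_{cb}+R_{ammb})\partial_a\partial_b+Z-H'\,,$$
where
\begin{align*}
H'={}&\big[\partial_aQ_{ab}\partial_b+2\Omega_{ab}y_b\partial_a\big]
+\big[r\partial_ay_cG_{abc}\partial_b+2r(\omega'_a+2L_{ab}\theta_b)\partial_a\big]\\
&+\big[2\theta_{ab}y_b\partial_a+\theta_{aa}\big]\,.
\end{align*}
So the replacement consists of dropping $H'$ and the linear function $\sigma_1(y)$. This affects only
$q_2$ and $w_2$. Their changes solve the problem for $\partial_t+H_0$ with sources $H'q_0$ and $H'w_0$,
zero Dirichlet data, and Neumann data $-\sigma_1(q_0+w_0)$.

Both $q_0$ and $w_0=\chi\,q_0|_{r'\to-r'}$ are radial in $y$ and commute with $\chi$. The first bracket
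of $H'$ annihilates them. The second bracket and $\sigma_1$ make them odd in $y$, and the third bracket
makes them off-diagonal. Now average the changes over $y\to-y$ and over conjugation by $\chi$. The
averages solve the problem with zero data, so they vanish by the uniqueness in Lemma \ref{lem-2.2}.
Averaging does not alter the trace at $y=0$.
\end{proof}

\subsection{The reflection coefficient}
Put $z:=kr$, $f_0:=e^{-2z}/2k$, and
$$\textstyle\pi_1(z):=\frac18z^4+\frac13z^3+\frac38z^2+\frac5{16}z+\frac5{32},\qquad
\pi_2(z):=\frac13z^3+\frac12z^2+\frac12z+\frac14\,.$$

\begin{lemma}\label{lem-3.2}
For the problem of Lemma \ref{lem-3.1}, $\Tr\hat w_j|_{r'=r}=f_0\Tr T_j$, where $T_0=\chi$ and
\begin{align*}
T_1={}&-\frac{A(z^2+z)}{2k^3}\chi+\frac{2\sigma}k-\frac A{2k^3}\Pi_+\,,\\
T_2={}&\Big\{\frac{A^2\pi_1(z)}{k^6}-\frac{B\pi_2(z)}{k^4}-\frac{(2z+1)U}{2k^2}\Big\}\chi
+\frac{2\sigma^2}{k^2}-\frac{A(z^2+z+1)}{k^4}\sigma\\
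&+\frac{A^2(2z^2+2z+1)}{8k^6}\Pi_+-\frac{2z+1}{4k^4}\Theta^2\,.
\end{align*}
\end{lemma}

\begin{proof}
{\it Step 1: two solutions.} Put $\zeta:=Kr$, $\sfa:=\eps A/K^3$, and $\sfb:=\eps^2B/K^4$. Every matrix
in this step is a function of $K$, so they all commute. Define $P=K+O(\eps)$, $P_0:=P|_{r=0}$, and
$\psi_\pm$ by
$$P^2:=K^2\{1+\sfa\zeta+\sfb(\zeta^2+\tfrac12)-\tfrac5{16}\sfa^2\},\qquad
\psi_\pm:=(P_0/P)^{1/2}\exp\Big(\pm\int_0^rP\Big)\,.$$
We have $\psi_\pm'=(\pm P-\gamma)\psi_\pm$, where
$\gamma:=P'/2P=K(\frac14\sfa+\frac12\sfb\zeta-\frac14\sfa^2\zeta)$. Since
$$\gamma'-\gamma^2=K^2(\tfrac12\sfb-\tfrac5{16}\sfa^2)=P^2-W\,,$$
it follows that $\psi_\pm''=W\psi_\pm$. Also $\psi_\pm(0)=1$, and the Wronskian is $2P_0$. Thus
$$\hat q^\eps=\psi_+(\min(r,r'))\,\psi_-(\max(r,r'))\,(2P_0)^{-1},\qquad
\hat w^\eps=\psi_-(r)\,\RR\,\psi_-(r')\,(2P_0)^{-1}\,,$$
where the matrix $\RR$ is to be determined by the boundary conditions. The coefficients of these series
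are of direct and of reflected type, as required. On the diagonal,
$$\Tr\hat w^\eps=\Tr\{\RR f\},\qquad f:=(2P)^{-1}\exp\Big(-2\int_0^rP\Big)\,.$$

{\it Step 2: the factor $f$.} The binomial series gives
\begin{align*}
K/P&=\textstyle1-\frac12\sfa\zeta-\sfb(\frac12\zeta^2+\frac14)+\sfa^2(\frac38\zeta^2+\frac5{32}),\\
\textstyle2\int_0^rP&=\textstyle2\zeta+\frac12\sfa\zeta^2+\sfb(\frac13\zeta^3+\frac12\zeta)
-\sfa^2(\frac1{12}\zeta^3+\frac5{16}\zeta)\,.
\end{align*}
Hence $f=(2K)^{-1}e^{-2\zeta}\{1-\frac12\sfa(\zeta^2+\zeta)+\sfa^2\pi_1(\zeta)-\sfb\pi_2(\zeta)\}$. We
expand about $K^2=k^2$, using $\partial f_0/\partial(k^2)=-(2z+1)f_0/2k^2$, and obtain
\begin{equation}\label{eqn-3.a}
\begin{aligned}
\frac f{f_0}={}&1-\eps\Big\{\frac{A(z^2+z)}{2k^3}+\frac{2z+1}{2k^2}\Theta\Big\}\\
&+\eps^2\Big\{\frac{A^2\pi_1(z)}{k^6}-\frac{B\pi_2(z)}{k^4}-\frac{2z+1}{2k^2}Z+c_1\Theta+c_2\Theta^2\Big\}\,,
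\end{aligned}
\end{equation}
with scalars $c_1$ and $c_2$ which we shall not need.

{\it Step 3: the factor $\RR$.} Put $\Sigma:=\eps\sigma-\gamma(0)=\eps(\sigma-A/4K^2)$. The boundary
conditions read
$$\Pi_-(1+\RR)=0,\qquad\Pi_+\{(P_0+\Sigma)-(P_0-\Sigma)\RR\}=0\,.$$
Write $\RR=\chi+2Y$. The conditions become $Y=\Pi_+Y$ and
$$\Pi_+(P_0-\Sigma)\Pi_+\,Y=\Pi_+\Sigma\Pi_++\Pi_+P_0\Pi_-\,.$$
Now $P_0=k+\eps\Theta/2k+O(\eps^2)$ and $\Pi_+\Theta\Pi_+=0$. Setting $s:=\sigma-A\Pi_+/4k^2$, we have
$\Pi_+\Sigma\Pi_+=\eps s$ and $\Pi_+(P_0-\Sigma)\Pi_+=k\Pi_+-\eps s+O(\eps^2)$. Therefore
\begin{equation}\label{eqn-3.b}
\RR=\chi+\eps\Big\{\frac{2s}k+\frac{\Pi_+\Theta}{k^2}\Big\}
+\eps^2\Big\{\frac{2s^2}{k^2}+\text{an off-diagonal matrix}\Big\}\,.
\end{equation}

{\it Step 4: the trace.} Multiply Equations (\ref{eqn-3.a}) and (\ref{eqn-3.b}). Off-diagonal terms have
trace zero. Cyclicity gives $\Tr(\chi\Theta^2)=\Tr(\chi\theta_a\theta_a)=0$, so $c_2$ drops out, $Z$ may
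be replaced by $U$, and $\Tr(\Pi_+\Theta^2)=\frac12\Tr\Theta^2$. Apart from the terms containing $\chi$,
what remains is $2s/k$ at order $\eps$ and
$$\frac{2s^2}{k^2}-\frac{A(z^2+z)}{k^4}s-\frac{2z+1}{4k^4}\Theta^2$$
at order $\eps^2$. Substituting for $s$ gives $T_1$ and $T_2$.
\end{proof}

\section{Integration against the weight}\label{sect-4}
Put $\beta:=1-\alpha>0$ and $(\beta)_n:=\Gamma(\beta+n)/\Gamma(\beta)$. Let $\langle\cdot\rangle$ denote
the mean with respect to the probability measure proportional to $e^{-|\xi|^2}d\xi$. Set
$N_l:=\kappa_\alpha\Gamma(\frac{\beta+1}2)/\Gamma(\frac{\beta+1+l}2)$, so that
$$N_0=\kappa_\alpha=\frac2\beta\kappa_{\alpha-2},\qquad N_1=\frac2\beta\kappa_{\alpha-1},\qquad
N_{l+2}=\frac{2N_l}{\beta+1+l}\,.$$

\begin{lemma}\label{lem-4.1}
Let $n,l\ge0$, and let $\varphi$ be a polynomial in $\xi$. A term $z^nk^{-l}\varphi(\xi)$ in $\Tr T_j$
contributes $2^{-n}(\beta)_nN_l\langle\varphi\rangle$ to $I_j(\alpha)$.
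\end{lemma}

\begin{proof}
Euler's integral gives
$$\int_0^\infty r^{\beta-1}z^nk^{-l}f_0\,dr=2^{-n}(\beta)_n\,2^{-\beta-1}\Gamma(\beta)\,k^{-\beta-1-l}\,.$$
By Equation (\ref{eqn-2.b}), the inverse Laplace transform of $z^nk^{-l}f_0$ is
$e^{-t|\xi|^2}t^{(l-1)/2}$ times a Schwartz function of $r/\sqrt t$. As $\beta>0$, Fubini's theorem lets
us interchange the integrals in $r$, $t$, and $\xi$. The inverse Laplace transform of $k^{-\beta-1-l}$ at
$t=1$ is $e^{-|\xi|^2}/\Gamma(\frac{\beta+1+l}2)$. Fourier inversion at $y=0$ then produces
$(4\pi)^{-(m-1)/2}\langle\varphi\rangle$. It remains to use the duplication formula
$\sqrt{4\pi}\,2^{-\beta-1}\Gamma(\beta)=\kappa_\alpha\Gamma(\frac{\beta+1}2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1.2}]
The Gaussian means we need are
$$\langle A\rangle=h,\quad\langle A^2\rangle=h^2+2|L|^2,\quad
\langle B\rangle=\tfrac12(3|L|^2+\rho_{mm}),\quad\langle\Theta^2\rangle=\tfrac12\chi_{;a}\chi_{;a}\,.$$
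The substitution $z^n\mapsto2^{-n}(\beta)_n$ sends
\begin{align*}
2z+1&\mapsto\beta+1,&\pi_1&\mapsto\tfrac1{384}(\beta+1)(\beta+3)(3\beta^2+22\beta+20),\\
z^2+z&\mapsto\tfrac14\beta(\beta+3),&\pi_2&\mapsto\tfrac1{24}(\beta+1)(\beta+2)(\beta+3)\,.
\end{align*}
Recall that $\sigma=S+\frac12h\Pi_+$. Lemmas \ref{lem-3.2} and \ref{lem-4.1} give
$I_0(\alpha)=\kappa_\alpha\Tr\chi$ and
\begin{align*}
I_1(\alpha)&=\kappa_{\alpha-1}\Tr\Big\{-\frac{\beta+3}{2(\beta+2)}h\chi+\frac4\beta\sigma
-\frac{2h}{\beta(\beta+2)}\Pi_+\Big\}\\
&=\kappa_{\alpha-1}\Tr\Big\{\frac{4+\beta-\beta^2}{2\beta(\beta+2)}h\Pi_+
+\frac{\beta+3}{2(\beta+2)}h\Pi_-+\frac4\beta S\Big\}\,.
\end{align*}
In the same way, $I_2(\alpha)=\kappa_{\alpha-2}\frac2\beta\Tr\{C_1\chi+C_2\}$. Using Lemma
\ref{lem-2.1} (4) for $U$, we find
\begin{align*}
C_1&=\frac{3\beta^2+22\beta+20}{48(\beta+5)}(h^2+2|L|^2)-\frac{\beta+2}{12}(3|L|^2+\rho_{mm})-U\\
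&=\frac{\beta(\beta+6)}{16(\beta+5)}h^2-\frac{\beta(\beta+4)}{8(\beta+5)}|L|^2
-\frac\beta{12}\rho_{mm}+\frac\tau6+E\,,\\
C_2&=\frac{4\sigma^2}{\beta+1}-\frac{\beta^2+3\beta+4}{(\beta+1)(\beta+3)}h\sigma
+\frac{(\beta+2)(h^2+2|L|^2)}{2(\beta+3)(\beta+5)}\Pi_+-\frac{\chi_{;a}\chi_{;a}}{2(\beta+3)}\\
&=\frac{4S^2}{\beta+1}+\frac{8+\beta-\beta^2}{(\beta+1)(\beta+3)}hS-\frac{\chi_{;a}\chi_{;a}}{2(\beta+3)}\\
&\qquad+\frac{\beta+2}{(\beta+3)(\beta+5)}\Big\{\frac{6-3\beta-\beta^2}{2(\beta+1)}h^2+|L|^2\Big\}\Pi_+\,.
\end{align*}
Only $h^2\Pi_+$ and $|L|^2\Pi_+$ receive contributions from both $C_1$ and $C_2$. Their coefficients in
$\frac2\beta(C_1\chi+C_2)$ are, respectively,
\begin{align*}
\frac{\beta^4+2\beta^3-13\beta^2+18\beta+96}{8\beta(\beta+1)(\beta+3)(\beta+5)}
&=\frac{\alpha^4-6\alpha^3-\alpha^2-2\alpha+104}{8(\alpha-1)(\alpha-2)(\alpha-4)(\alpha-6)}\,,\\
-\frac{\beta^3+7\beta^2+4\beta-16}{4\beta(\beta+3)(\beta+5)}
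&=-\frac{\alpha^3-10\alpha^2+21\alpha+4}{4(\alpha-1)(\alpha-4)(\alpha-6)}\,.
\end{align*}
The other coefficients are read off by putting $\beta=1-\alpha$. Finally, Equation (\ref{eqn-2.c})
gives
\begin{gather*}
a_{0,\alpha}^{bd}=F_0I_0(\alpha),\qquad a_{1,\alpha}^{bd}=F_1I_0(\alpha-1)+F_0I_1(\alpha),\\
a_{2,\alpha}^{bd}=F_2I_0(\alpha-2)+F_1I_1(\alpha-1)+F_0I_2(\alpha)\,.
\end{gather*}
These are Assertions (1), (2), and (3).
\end{proof}

\end{document}
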